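\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\DD}{\hbox{-}}
\newcommand{\CC}{\hbox{-}\cdots\hbox{-}}

\title{A doubly exponential bound for long odd holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as conjectured that graphs with no odd hole of length at least $\ell$ have chromatic number bounded by a function of their clique number $\omega$. Chudnovsky, Scott, Seymour and Spirkl proved this, but gave no explicit function. We show that a doubly exponential one suffices: for $\ell\ge4$, every graph with chromatic number more than $2^{\omega^{16\ell^2\omega^2}}$ has both an odd hole and an even hole of length at least $\ell$.
\end{abstract}

\section{Introduction}

A {\em hole} is an induced cycle of length at least four. A class of graphs is {\em $\chi$-bounded} if there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for all its members $G$. Gy\'arf\'as~\cite{gy} conjectured that three classes are $\chi$-bounded: the graphs with no odd hole, those with no long hole, and those with no long odd hole. The first conjecture was proved by Scott and Seymour~\cite{odd}:

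\begin{thm}\label{oddthm}
Every graph $G$ with no odd hole satisfies $\chi(G)\le 2^{2^{\omega(G)+2}}$.
\end{thm}

The second was proved by Chudnovsky, Scott and Seymour~\cite{long}. The third, which contains the other two, was proved by Chudnovsky, Scott, Seymour and Spirkl~\cite{longodd}:

\begin{thm}\label{longoddthm}
For every $\ell$, the class of graphs with no odd hole of length at least $\ell$ is $\chi$-bounded.
\end{thm}

The same holds for long even holes, by a theorem of Scott and Seymour~\cite{residue} on holes with prescribed residue.

How fast do the bounding functions grow? There has been progress for small subclasses. The bound in \ref{oddthm} has recently been improved~\cite{improved}, and Zhou, Huang and Zhou~\cite{zhz} have given a quasi-polynomial bound for graphs with no long induced path. For \ref{longoddthm} much less is known. Its proof goes through nested inductions with repeated uses of Ramsey's theorem, and as far as I am aware, no bound by a tower of fixed height has appeared. Here we give one of height two.

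\begin{thm}\label{main}
Let $\ell\ge 4$ be an integer, and let $G$ be a graph with clique number $\omega\ge2$. If
$$\chi(G)>2^{\omega^{16\ell^2\omega^2}},$$
then $G$ has an odd hole of length at least $\ell$, and an even hole of length at least $\ell$.
\end{thm}

This is a partial answer to the question of growth. It does not decide whether there is a singly exponential bound.

Throughout, $\ell\ge4$, $w\ge2$ and $\tau\ge1$ are integers. Call a graph $G$ {\em tame} if
\begin{itemize}
\item $\omega(G)\le w$;
\item every induced subgraph with clique number less than $w$ has chromatic number at most $\tau$; and
\item all holes of $G$ with length at least $\ell$ have the same parity.
\end{itemize}
Induced subgraphs of tame graphs are tame. We will prove:

\begin{thm}\label{step}
Every tame graph has chromatic number at most $(100\ell)^{w^{15\ell^2w^2}}\tau^2$.
\end{thm}

\noindent{\bf Proof of \ref{main}, assuming \ref{step}.}\ \ Put $e(w)=w^{16\ell^2w^2}$. We show by induction on $w$ that $\chi(G)\le 2^{e(w)}$ whenever $\omega(G)\le w$ and all holes of length at least $\ell$ have the same parity. This is clear for $w=1$. For $w\ge2$, such a graph is tame with $\tau=2^{e(w-1)}$. Hence
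$$\log_2\chi(G)\le w^{15\ell^2w^2}\log_2(100\ell)+2e(w-1),$$
and each of the two terms is at most $e(w)/2$.~\bbox

The outline of our proof, and the shapes of the holes that it finds, come from~\cite{long,longodd}. The saving comes from three changes. The grading lemma \ref{edge} costs only an additive term. The treatment of multicovers in section \ref{multisec} uses a count of degrees in place of repeated applications of Ramsey's theorem. Finally, the control functions in section \ref{cliquesec} are kept linear, so their growth can be tracked.

All graphs are finite and simple. We write $\chi(X)$ for $\chi(G[X])$, $N(v)$ for the set of neighbours of $v$, and $N[X]$ for the set of vertices that are in $X$ or have a neighbour in $X$. Two disjoint sets are {\em complete} if all edges between them are present, and {\em anticomplete} if none are. A set $Y$ {\em covers} a disjoint set $C$ if every vertex of $C$ has a neighbour in $Y$. In a tame graph $\chi(N(v))\le\tau$ for every $v$, and so $\chi(N[X])\le 2|X|\tau$ for every $X$.

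\section{Covers and levellings}\label{levelsec}

For $h\ge1$, an {\em $h$-cover} is a triple $(X,Y,C)$ of disjoint vertex sets, where $X$ is a clique of size $h$ that is complete to $Y$ and anticomplete to $C$, and $Y$ covers $C$. Let $\mu_h(G)$ be the maximum of $\chi(C)$ over all $h$-covers, or zero if there are none. Then $\mu_w(G)=0$ for every tame graph. By setting aside the vertices in $N[X]$, we obtain:

\begin{thm}\label{ball}
Let $G$ be tame, let $X$ be a clique of size $h$, and let $Y$ be complete to $X$. Then $\chi(N[X\cup Y])\le\mu_h(G)+2h\tau$.
\end{thm}

In this section we bound $\chi(G)$ linearly in terms of $\mu_1(G)$ and $\tau^2$. We begin with a version of the ``square edge'' lemma of~\cite{longodd}.

\begin{thm}\label{edge}
Let $G$ be tame, let $c\ge0$, and let $A$ cover $C$, where $\chi(C)>c+2\tau+\tau^2$. Take a linear order of $A$, and for $x\in C$ let $a(x)$ be the first neighbour of $x$ in $A$. Then there are adjacent $u,v\in C$ and a connected set $X\subseteq C\setminus\{u,v\}$ with $\chi(X)>c$, such that
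\begin{itemize}
\item $u$ has a neighbour in $X$, and $v$ has none;
\item $a(v)$ is nonadjacent to $u$; and
\item $a(u)$ and $a(v)$ strictly precede $a(x)$ for all $x\in X$, and so have no neighbours in $X$.
\end{itemize}
\end{thm}
\Proof
Say $x$ is {\em later} than $x'$ if $a(x')$ strictly precedes $a(x)$. An edge $uv$ of $G[C]$ is {\em square} if $a(u)$ is nonadjacent to $v$ and $a(v)$ is nonadjacent to $u$. Every clique of size $w$ in $C$ includes a square edge. Indeed, let $v$ be a latest member of the clique. Then $a(v)$ has a non-neighbour $u$ in the clique; and $v$ is later than $u$, so $a(u)$ is nonadjacent to $v$.

Call $v\in C$ {\em active} if it has a neighbour in a connected subset of $C$ that consists of vertices later than $v$ and has chromatic number more than $c+\tau$. The set of inactive vertices has chromatic number at most $c+2\tau$. Otherwise, take a component of that set with maximum chromatic number, and delete its earliest vertices. These have a common neighbour, so some remaining component has chromatic number more than $c+\tau$. One of the deleted vertices is then active, which is impossible.

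Thus the set of active vertices has chromatic number more than $\tau^2$. It cannot be partitioned into $\tau$ sets without square edges, since each such set has chromatic number at most $\tau$. Hence there is a set $S$ of active vertices that is connected by square edges and has $\chi(S)>\tau$.

Let $s_0$ be a latest vertex of $S$, and let $X_0$ be a connected set witnessing that $s_0$ is active. Every vertex of $X_0$ is later than every vertex of $S$. Choose a component $X_1$ of $X_0\setminus N(s_0)$ with $\chi(X_1)>c$, and a vertex $p\in X_0\cap N(s_0)$ with a neighbour in $X_1$. Let $S'$ consist of the vertices in $S$ that are adjacent to $p$ and have no neighbour in $X_1$. Then $s_0\in S'$, and $S'\ne S$ because $\chi(S')\le\tau$. So there is a square edge $s's$ with $s'\in S'$ and $s\in S\setminus S'$.

If $s$ has a neighbour in $X_1$, take $(u,v,X)=(s,s',X_1)$. If not, then $s$ is nonadjacent to $p$, and we take $(u,v,X)=(s',s,X_1\cup\{p\})$.~\bbox

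The next proof uses two levellings, one inside the other, an idea from~\cite{longodd}.

\begin{thm}\label{control}
Every tame graph $G$ satisfies $\chi(G)\le 100\ell\max(\mu_1(G),\tau^2)$.
\end{thm}
\Proof
Put $m=\max(\mu_1(G),\tau^2)$, and suppose that $G$ is connected and $\chi(G)>100\ell m$. Call a vertex {\em far} from a set $F$ if its distance in $G$ from every member of $F$ is at least three. By \ref{ball}, the set of vertices that are not far from $F$ has chromatic number at most $3|F|m$.

Let $L_i$ be the set of vertices at distance $i$ from some fixed vertex. Some $L_k$ has a component $C$ with $\chi(C)>50\ell m$, and necessarily $k\ge3$. For each $y\in L_{k-1}$ choose a neighbour $p(y)\in L_{k-2}$. Choose $v_0\in L_{k-1}$ with a neighbour in $C$.

Next we grow a Gy\'arf\'as path~\cite{gy}. Put $D_0=C$. For $0\le i<\ell$, let $D_{i+1}$ be a component of $D_i\setminus N(v_i)$ with maximum chromatic number, and choose $v_{i+1}\in D_i\cap N(v_i)$ with a neighbour in $D_{i+1}$. Write $D=D_\ell$. Then $v_0\CC v_\ell$ is an induced path, $v_\ell$ is its only vertex with a neighbour in $D$, and $\chi(D)>49\ell m$.

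Let $M_i$ be the set of vertices at distance $i$ from $v_\ell$ in $G[D\cup\{v_\ell\}]$, and put $F=\{p(v_0),v_0,\ldots,v_\ell\}$. The set of vertices in $D$ that are far from $F$ has chromatic number more than $(46\ell-6)m\ge178m$. Hence for some $d\ge3$ there is a set $E\subseteq M_d$ of vertices far from $F$, with $\chi(E)>81m$.

Let $B$ be the set of vertices in $L_{k-1}$ with a neighbour in $E$. It is anticomplete to $F$. For $y\in B$, choose an induced path $U_y$ between $y$ and $v_0$ with interior in
$$\{p(y),p(v_0)\}\cup L_0\cup\cdots\cup L_{k-3}.$$
This interior is anticomplete to $L_k$. Order $D\cup\{v_\ell\}$ so that $M_i$ precedes $M_{i+1}$ for each $i$, and let $r(y)$ be the first neighbour of $y$ in this order. Put
$$A=\{y\in B: r(y)\in M_0\cup\cdots\cup M_{d-2}\}.$$
Let $E_1$ be the set of vertices in $E$ with no neighbour in $A$, and let $E_2=E\setminus E_1$.

\medskip
\noindent(1) $\chi(E_1)\le27m$.
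\medskip

Suppose not. Apply \ref{edge} to $E_1$ with $c=24m$, using the cover $M_{d-1}$ in any order. Let $u,v,X$ be the result. Choose $x\in X$ far from $\{u,v,a(u),a(v)\}$, and a neighbour $y\in B$ of $x$. Let $R$ be an induced path from $u$ to $y$ with interior in $X$. Let $P_u,P_v$ be paths from $v_\ell$ to $a(u),a(v)$ respectively, each with one vertex in each of $M_0,\ldots,M_{d-1}$. Since $y\notin A$, and by the choice of $x$, the vertex $y$ has no neighbour in either path. Consequently
\begin{gather*}
v_0\CC v_\ell\DD P_u\DD a(u)\DD u\DD R\DD y\DD U_y\DD v_0,\\
v_0\CC v_\ell\DD P_v\DD a(v)\DD v\DD u\DD R\DD y\DD U_y\DD v_0
\end{gather*}
are holes. Their lengths exceed $\ell$ and differ by one, a contradiction. This proves (1).

\medskip
\noindent(2) $\chi(E_2)\le54m$.
\medskip

Suppose not. Order $A$ so that $y$ precedes $y'$ whenever $r(y')$ strictly precedes $r(y)$, and define $a(x)$ accordingly for $x\in E_2$. Split $E_2$ in two according to the parity of the length of $U_{a(x)}$. Apply \ref{edge}, with $c=24m$, to a part with chromatic number more than $27m$, and let $u,v,X$ be the result. Choose $x\in X$ far from
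$$\{u,\ v,\ a(u),\ a(v),\ p(a(u)),\ p(a(v)),\ r(a(u)),\ r(a(v))\},$$
and put $y=a(x)$. Then $y$ has no neighbour in $U_{a(u)}$ or $U_{a(v)}$.

By the order of $A$ and the choice of $x$, the vertex $r(y)$ strictly precedes $r(a(u))$ and $r(a(v))$. Let $P$ be a shortest path from $v_\ell$ to $r(y)$ in $G[D\cup\{v_\ell\}]$. It follows that $a(u),a(v)$ have no neighbours in $P$, and $r(y)$ is the only neighbour of $y$ in $P$. Since $y\in A$, the path $P$ is anticomplete to $M_d$. Let $R$ be an induced path from $y$ to $u$ with interior in $X$. Then
\begin{gather*}
v_0\CC v_\ell\DD P\DD r(y)\DD y\DD R\DD u\DD a(u)\DD U_{a(u)}\DD v_0,\\
v_0\CC v_\ell\DD P\DD r(y)\DD y\DD R\DD u\DD v\DD a(v)\DD U_{a(v)}\DD v_0
\end{gather*}
are holes of length more than $\ell$ and of different parity, a contradiction. This proves (2).

\medskip
Together, (1) and (2) contradict $\chi(E)>81m$.~\bbox

\section{Multicovers}\label{multisec}

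We need an off-diagonal Ramsey lemma with a polynomial bound.

\begin{thm}\label{select}
Let $k\ge1$, and let $c_1,\ldots,c_n$ be distinct vertices of a graph with clique number at most $w$, where $n\ge w^{2k}$. Give each pair $i<j$ one of $w$ colours. Then there is a set $I$ of $k$ indices such that $\{c_i:i\in I\}$ is stable, and for $i<j$ in $I$ the colour of the pair depends only on $j$.
\end{thm}
\Proof
Call a set of indices {\em good} if it has these two properties. Let $n_k(a)$ be the largest size of a set of indices that has no good subset of size $k$, and whose vertices have clique number at most $a$. Thus $n_1(a)=n_k(0)=0$.

Let $k\ge2$ and $a\ge1$, take such a set, and let $j$ be its largest member. At most $n_k(a-1)$ of its vertices are adjacent to $c_j$. For each colour, at most $n_{k-1}(w)$ of its indices $i<j$ have that colour with $j$ and have $c_i$ nonadjacent to $c_j$. Hence
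$$n_k(a)\le 1+n_k(a-1)+w\,n_{k-1}(w).$$
So $n_k(w)\le w+w^2n_{k-1}(w)$, and by induction $n_k(w)\le w^{2k}-1$.~\bbox

A {\em loose multicover} of $C$ with {\em length} $n$ is a sequence $(X_i,Y_i)$, $1\le i\le n$, where all the sets $X_i,Y_i$ and $C$ are pairwise disjoint, and
\begin{itemize}
\item $X_i$ is a nonempty clique, complete to $Y_i$ and anticomplete to $C$, and $Y_i$ covers $C$;
\item for $i<j$, $X_i$ is anticomplete to $X_j\cup Y_j$; and
\item for $i<j$, some vertex of $X_j$ has no neighbour in $Y_i$.
\end{itemize}
This relaxes the multicovers of~\cite{long}, since the vertex in the third condition may depend on $i$. For the rest of the paper, let
$$M=w^{5\ell},\qquad T=M^w,\qquad t=T^\ell.$$

\begin{thm}\label{multi}
If a set $C$ in a tame graph has a loose multicover of length $T$, then $\chi(C)\le 2^{T^4}\tau$.
\end{thm}
\Proof
Suppose not. For each $x\in C$ and each $i$, fix a neighbour $y_i(x)\in Y_i$ of $x$. We will run a process that shrinks a set $I$ of indices and a set $D\subseteq C$. Initially $I=\{1,\ldots,T\}$ and $D=C$.

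A {\em step} of the process can be made when $\chi(D)\ge 8wT\tau$, and goes as follows. Choose a clique $Q\subseteq D$ of size $w$, and put
$$W=Q\cup\{y_i(q):i\in I,\ q\in Q\}.$$
Then $|W|\le2wT$, so $\chi(D\setminus N[W])\ge\chi(D)/2$. Replace $D$ by a subset of $D\setminus N[W]$ on which, for every $j\in I$, the set $W_j=N(y_j(x))\cap W$ does not depend on $x$. This can be done so that, in all, $\chi(D)$ falls by a factor of at most $2^{3wT^2}$. Note that $y_j(x)\notin W$ for $x$ in the new $D$.

No $W_j$ includes $Q$, because the clique number is at most $w$. Hence some $q\in Q$ lies outside $W_j$ for at least $|I|/w$ indices $j$. Replace $I$ by the set of these indices. We call $q$ the {\em pivot} of the step. For $i,j\in I$, we say that $i$ {\em points to} $j$ in this step if $y_i(q)\in W_j$.

The steps are grouped into {\em phases}. During a phase we hold a clique $K$, such that $y_j(x)$ is complete to $K$ for all $j\in I$ and $x\in D$. The phase starts with $|I|=n$, where $n=M^{w-|K|}$. In the first phase $K=\emptyset$. Suppose that in some step, with pivot $q$, an index $i$ points to at least $n/M$ indices. Then we add $y_i(q)$ to $K$, replace $I$ by $n/M$ of those indices, and begin a new phase. We stop when some phase completes $\ell-1$ steps without this happening.

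Since $K\cup\{y_j(x)\}$ is a clique, we always have $|K|\le w-1$, and so $n\ge M$. Thus there are fewer than $\ell w$ steps in total. Since $3\ell w^2\le T$, throughout the process we have
$$\chi(D)\ge 2^{T^4-T^3}\tau\ge 8wT\tau.$$
So the process runs until it stops. Let $q_1,\ldots,q_{\ell-1}$ be the pivots of the last phase, in order, and let $I,D,n$ have their final values. Then $|I|\ge n/w^\ell$.

Join two distinct members of $I$ if one points to the other in some step of the last phase. This graph has average degree at most $2\ell n/M$. By Tur\'an's theorem it has a stable set $J$ with
$$|J|\ge\frac{n/w^\ell}{2\ell n/M+1}\ge\frac{M}{3\ell w^\ell}\ge w^{2\ell+2}.$$
From the construction we have:

\medskip
\noindent(1) {\em Let $1\le a\le\ell-1$, let $x\in\{q_{a+1},\ldots,q_{\ell-1}\}\cup D$, and let $i,j\in J$. The sets $\{q_a,y_i(q_a)\}$ and $\{x,y_j(x)\}$ are disjoint. The only possible edge between them is $y_i(q_a)y_j(x)$. It can be present only if $i=j$, and its presence does not depend on $x$.}
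\medskip

Choose a clique $Q\subseteq D$ of size $w$. For each $i\in J$, the vertices $y_i(q)$ with $q\in Q$ cover $Q$, and none of them is complete to $Q$. So two of them, say $c_i$ and $d_i$, have incomparable neighbourhoods in $Q$. By the pigeonhole principle there are $u,v\in Q$ and $w^{2\ell}$ indices $i\in J$, such that $c_i$ is adjacent to $u$ and not to $v$, while $d_i$ is adjacent to $v$ and not to $u$.

Colour each pair $i<j$ of these indices by a vertex of $X_j$ with no neighbour in $Y_i$, numbering the vertices of each $X_j$ from $1$ to at most $w$. Apply \ref{select} with $k=\ell$, and rename the resulting indices $1,\ldots,\ell$. Then $c_1,\ldots,c_\ell$ are pairwise nonadjacent. Also, there are vertices $g_j\in X_j$ for $1\le j\le \ell$, such that $g_j$ has no neighbour in $C$, or in $X_i\cup Y_i$ for any other $i\le\ell$.

For $1\le a\le \ell-1$, let $S_a$ be an induced path from $g_a$ to $g_{a+1}$ with interior in $\{y_a(q_a),q_a,y_{a+1}(q_a)\}$. Let $S$ be the induced path
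$$g_\ell\DD c_\ell\DD u\DD c_1\DD g_1.$$
Let $S'$ be $g_\ell\DD c_\ell\DD d_1\DD g_1$ if $c_\ell,d_1$ are adjacent, and $g_\ell\DD c_\ell\DD u\DD v\DD d_1\DD g_1$ otherwise. Then $S'$ is induced and has odd length, while $S$ has even length.

Adding $S$ or $S'$ to $S_1\cup\cdots\cup S_{\ell-1}$ gives two cycles of different parity. By (1), every chord of either cycle joins the two neighbours of some $g_a$, and the values of $a$ for which there is such a chord are the same for both cycles. Delete these vertices $g_a$. We obtain two holes of different parity, each containing two vertices from each of $Y_1,\ldots,Y_\ell$. This contradicts tameness.~\bbox

\section{Enlarging the clique}\label{cliquesec}

Next we pass from $\mu_h$ to $\mu_{h+1}$. The structure built below is essentially a ``cable'' of Chudnovsky, Scott and Seymour~\cite{long}. The use of heavy vertices and the hole in (2) are also adapted from their argument.

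\begin{thm}\label{grow}
Let $1\le h<w$ and $K\ge2$. Suppose that $\chi(G)\le K\max(\mu_h(G),\tau^2)$ for every tame graph $G$. Then $\chi(G)\le K^{t^3}\max(\mu_{h+1}(G),\tau^2)$ for every tame graph $G$.
\end{thm}
\Proof
Let $G$ be tame, put $m=\max(\mu_{h+1}(G),\tau^2)$ and $\sigma=3wm$, and suppose that $\chi(G)>K^{t^3}m$. By \ref{ball},
\begin{equation}\label{small}
\chi(N[Y])\le\sigma\quad\hbox{whenever $Y$ is complete to a clique of size $h+1$.}\tag{$*$}
\end{equation}
Put $L=K(2w)^t$. We have $2w\le2^w$, and $3(\ell+1)w\le2^t$, and $wt^2+3t\le t^3$. It follows that
$$\chi(G)>L^t\,2^t(\ell+1)\sigma.$$

We construct sets $V(G)=C_0\supseteq C_1\supseteq\cdots\supseteq C_t$ with $\chi(C_j)\ge\chi(C_{j-1})/L$, and $h$-covers $(X_j,B_j,C_j)$ in $G[C_{j-1}]$. We also maintain sets $Y_i\subseteq B_i$, which only shrink, such that after stage $j$ each of $Y_1,\ldots,Y_j$ covers $C_j$.

At stage $j$, for $i<j$, call $v\in C_{j-1}$ {\em $i$-heavy} if $\chi(N[Y_i\cap N(v)])>\sigma$. Choose $C'\subseteq C_{j-1}$ with $\chi(C')\ge2^{-t}\chi(C_{j-1})$, whose members are all $i$-heavy for the same values of $i$. Since $\chi(C')>K\tau^2$, the hypothesis gives an $h$-cover $(X_j,B_j,C'')$ in $G[C']$ with $\chi(C'')\ge\chi(C')/K$.

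For $x\in C''$ and $i<j$, let the {\em $i$-label} of $x$ be a vertex $g\in X_j$ such that $x$ has a neighbour in $Y_i\setminus N(g)$, if there is one, and $0$ otherwise. There are at most $h+1\le w$ possible $i$-labels. So we may choose $C_j\subseteq C''$ with $\chi(C_j)\ge w^{-t}\chi(C'')$, on which every $i$-label is constant. Put $Y_j=B_j$, and for each $i<j$ do the following.
\begin{itemize}
\item If the $i$-label is a vertex $g$, call the pair $(i,j)$ {\em loose}, and replace $Y_i$ by $Y_i\setminus N(g)$.
\item If the $i$-label is $0$, call $(i,j)$ {\em tight}. Let $Z_{ij}$ be the set of vertices in $Y_i$ that are not complete to $X_j$, and replace $Y_i$ by $Y_i\setminus Z_{ij}$.
\end{itemize}
In both cases the new $Y_i$ covers $C_j$. This completes stage $j$.

\medskip
\noindent(1) {\em If $(i,j)$ is tight, then $Z_{ij}$ is anticomplete to $C_j$ and covers $B_j$.}
\medskip

The first assertion holds by the definition of the label $0$. For the second, take $Y_i$ as it was at the start of stage $j$. For $g\in X_j$, the set $Y_i\cap N(g)$ covers $C_j$, and $\chi(C_j)>\sigma$, so $g$ is $i$-heavy. Hence every $b\in B_j$ is $i$-heavy. By \eqref{small}, $Y_i\cap N(b)$ is not complete to the clique $X_j\cup\{b\}$. So $b$ has a neighbour in $Z_{ij}$. This proves (1).

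\medskip
From now on $Y_1,\ldots,Y_t$ have their final values. Note that $\chi(C_t)>2^t(\ell+1)\sigma$.

\medskip
\noindent(2) {\em There do not exist $\ell+1$ indices such that every pair of them is tight.}
\medskip

Suppose that $i_1<\cdots<i_{\ell+1}$ are such indices. Choose $z_{\ell+1}\in B_{i_{\ell+1}}$. For $a=\ell,\ldots,1$ in turn, use (1) to choose $z_a\in Z_{i_ai_{a+1}}$ adjacent to $z_{a+1}$. By (1), $z_a$ has no neighbour in $X_{i_b}\cup B_{i_b}$ for $b\ge a+2$. In particular $z_1\CC z_{\ell+1}$ is an induced path.

For each $a$, the set $Y_{i_1}\cap N(z_a)$ is complete to the clique $X_{i_a}\cup\{z_a\}$. Since $Y_{i_1}$ covers $C_t$ and $\chi(C_t)>(\ell+1)\sigma$, it follows from \eqref{small} that some $y\in Y_{i_1}$ is adjacent to none of $z_1,\ldots,z_{\ell+1}$. It is distinct from all of them, since $z_1$ was removed from $Y_{i_1}$ and the others lie in $C_{i_1}$.

Choose $g\in X_{i_1}$. For $r\in\{\ell,\ell+1\}$, choose $g_r\in X_{i_r}$ nonadjacent to $z_{r-1}$. Then
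$$y\DD g\DD z_1\CC z_r\DD g_r\DD y$$
is a hole of length $r+3$. The two values of $r$ contradict tameness. This proves (2).

\medskip
We have $t=T^\ell\ge\binom{T+\ell-1}{\ell}$. By (2) and the Erd\H{o}s--Szekeres bound for Ramsey numbers, there are $T$ indices such that every pair of them is loose. The corresponding pairs $(X_i,Y_i)$ form a loose multicover of $C_t$. But $\chi(C_t)>2^t\tau\ge2^{T^4}\tau$, contrary to \ref{multi}.~\bbox

\noindent{\bf Proof of \ref{step}.}\ \ Start from \ref{control}, and apply \ref{grow} for $h=1,\ldots,w-1$. We find that every tame graph $G$ satisfies
$$\chi(G)\le(100\ell)^{t^{3w}}\max(\mu_w(G),\tau^2).$$
Since $\mu_w(G)=0$ and $t^{3w}=w^{15\ell^2w^2}$, the result follows.~\bbox

\section{Concluding remarks}

The argument of section \ref{levelsec} loses only a factor linear in $\ell$. The second exponential in \ref{main} comes from nesting covers. Each new cover may divide the chromatic number by a constant or more, and we use a number of covers that is at least exponential in $\omega$. To reach a singly exponential bound along these lines, it seems that one would have to find each cover at an additive cost. I do not know how to do that.

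The parity argument in \ref{multi} has only one adjustable segment, so it does not give holes with a prescribed residue modulo a larger integer. It would be interesting to know whether the residue theorem of~\cite{residue} also holds with a doubly exponential bound.

\end{document}
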